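\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Inf}{\mathit{inf}_{\lambda}}
\newcommand{\Next}{\mathsf{X}}
\newcommand{\Yest}{\mathsf{Y}}
\newcommand{\Until}{\mathbin{\mathsf{U}}}
\newcommand{\Since}{\mathbin{\mathsf{S}}}

\title{LTLf+ and PPLTL+ Synthesis: One Safety Game Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aminof, De Giacomo, Rubin and Vardi that reactive synthesis is 2EXPTIME-complete for LTLf+ and EXPTIME-complete for PPLTL+. Existing proofs form a product of deterministic finite automata (DFAs) and then call on the theory of Emerson-Lei or parity games. We attach linearly many counters to the product and solve a single safety game. Correctness follows from one pumping argument, which needs no recursion on the winning condition and no determinacy theorem beyond the elementary one for safety games. The algorithm handles the full logics and returns an explicit finite-state strategy. The only results we import concern the finite-trace logics LTLf and PPLTL: their translation into DFAs, and the hardness of their synthesis problems.
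\end{abstract}

\section{Introduction}

\emph{Reactive synthesis} is the task of turning a temporal specification into a program that meets it however the environment behaves \citep{PR89}. For the finite-trace logics LTLf and PPLTL it has a very short solution: (1) translate the formula into a DFA; (2) compute, by one fixpoint iteration, the states from which a final state can be forced \citep{DV15,DDFR20}.

\citet{ADRV25} introduced the logics LTLf+ and PPLTL+, which quantify finite-trace formulas over the prefixes of an infinite trace, following \citet{MP90}. Both are as expressive as LTL. Their main theorem says that this expressiveness does not raise the complexity of synthesis, which stays 2EXPTIME-complete for LTLf+ and EXPTIME-complete for PPLTL+.

Their proof keeps Step (1), but Step (2) becomes an \emph{Emerson-Lei game}, whose objective is a Boolean combination of conditions of the form ``label $i$ occurs infinitely often''. The difficulty of the theorem lies in solving this game. One can translate it into a parity game by appearance records and then solve the parity game \citep{ADRV25}, derive nested fixpoints from its Zielonka tree \citep{HLP24,HZPWDP25}, or recurse over sets of labels and subarenas \citep{McN93,Zie98}.

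\emph{Is the single fixpoint iteration of finite-trace synthesis enough for LTLf+ and PPLTL+? We show that it is, and that the reason is elementary.}

Suppose the product of the DFAs has $n$ states. We ask the agent to prevent $n+1$ consecutive segments of the play from showing one and the same losing set of labels. This is a version, for labels, of the scores of \citet{McN00}. Every losing play contains such segments, and a small DFA can find them. So if the agent wins the safety game on this DFA, its strategy enforces the specification. If it does not, the environment can force such segments, and two of them end in the same state. The environment then forgets the loop between them and carries on. We prove that by doing so forever it violates the specification.

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$.

\paragraph{Traces and Automata}
Let $\AP$ be a finite set of atoms, and let $\Sigma=2^{\AP}$. The set $\AP$ may be fixed, or may consist of the atoms of the input formula. A \emph{trace} is a non-empty word over $\Sigma$, finite or infinite. A \emph{transition system} $D=(\Sigma,Q,\iota,\delta)$ has a finite state set $Q$, an initial state $\iota$, and a total function $\delta:Q\times\Sigma\to Q$. We write $\delta(w)$ for the state reached from $\iota$ on the finite word $w$. A \emph{DFA} also has a set of final states, and accepts $w$ if $\delta(w)$ is final.

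\paragraph{Games and Strategies}
The atoms are partitioned into the agent's set $X$ and the environment's set $Y$. In each round the agent picks $x\subseteq X$, the environment answers with $y\subseteq Y$, and the letter $x\cup y$ is played. A \emph{strategy} is a function $\sigma:(2^Y)^*\to 2^X$. Its \emph{outcomes} are the infinite traces $(x_0\cup y_0)(x_1\cup y_1)\cdots$ with $x_t=\sigma(y_0\cdots y_{t-1})$ for all $t$. An \emph{environment strategy} is a function $\pi:\Sigma^*\times 2^X\to 2^Y$. A word \emph{follows} $\pi$ if $y=\pi(w,x)$ for each of its prefixes $w\cdot(x\cup y)$.

The following folklore solution of \emph{safety games} is all the game theory we use.

\begin{lemma}\label{lem:safety}
For a DFA $\M$ with $N$ states, one of the following holds.
\begin{enumerate}
\item[(A)] Some strategy, given by a transducer with at most $N$ states, has no outcome with a prefix accepted by $\M$.
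\item[(E)] For some environment strategy $\pi$, every word of length $N$ that follows $\pi$ has a prefix accepted by $\M$.
\end{enumerate}
In time polynomial in $N$ and $|\Sigma|$ one can decide which holds, and in case (A) build the transducer.
\end{lemma}

\begin{proof}
Let $R_0$ be the set of final states, and let
\[
R_{j+1}=R_j\cup\{q : \text{for every $x$ there is a $y$ with } \delta(q,x\cup y)\in R_j\}.
\]
Then $R_{N+1}=R_N$. So at every state outside $R_N$ the agent has a move that stays outside $R_N$ whatever the answer. If $\iota\notin R_N$, fixing one such move per state gives (A). At a state of $R_{j+1}\setminus R_j$ the environment can answer any move so as to enter $R_j$. If $\iota\in R_N$, this gives (E).
\end{proof}

\section{Linear Temporal Logics on Finite Traces}

Formulas of LTLf \citep{DV13} are built from atoms, Boolean connectives, $\Next$ and $\Until$, and are evaluated at the first position of a finite trace. Here $\Next\alpha$ holds if a next position exists and satisfies $\alpha$, and $\alpha\Until\beta$ holds if $\beta$ holds now or later and $\alpha$ holds from now until just before then. PPLTL is the mirror image: its operators $\Yest$ and $\Since$ look backwards, and evaluation starts at the last position. We import two facts about these logics, both of which the original proof imports too.

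\begin{theorem}[\citealp{DV15,DDFR20}]\label{thm:base}
\leavevmode
\begin{enumerate}
\item From an LTLf (resp.\ PPLTL) formula $\Phi$ one can build a DFA with $2^{2^{O(|\Phi|)}}$ (resp.\ $2^{O(|\Phi|)}$) states that accepts a finite trace iff the trace satisfies $\Phi$. The time needed is polynomial in this bound and $|\Sigma|$.
\item Given an LTLf (resp.\ PPLTL) formula $\Phi$, it is 2EXPTIME-hard (resp.\ EXPTIME-hard) to decide whether there is a strategy each of whose outcomes has a non-empty finite prefix satisfying $\Phi$.\footnote{The supplement checks that this does not depend on who moves first, and that a fixed set of three atoms is enough.}
\end{enumerate}
\end{theorem}

\section{LTLf+ and PPLTL+}

\paragraph{Syntax}
A formula $\Psi$ of LTLf+ (resp.\ PPLTL+) is a Boolean combination of formulas $\forall\Phi$, $\exists\Phi$, $\forall\exists\Phi$ and $\exists\forall\Phi$, with each $\Phi$ in LTLf (resp.\ PPLTL).

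\paragraph{Semantics}
An infinite trace satisfies these four formulas when $\Phi$ holds on, respectively, all, at least one, infinitely many, and all but finitely many of its non-empty finite prefixes. The connectives have their usual meaning.

\section{Reactive Synthesis}

\begin{definition}
A strategy \emph{enforces} $\Psi$ if all its outcomes satisfy $\Psi$. The \emph{synthesis problem} is to decide whether a given $\Psi$ can be enforced and, when it can, to output a finite-state transducer that enforces it.
\end{definition}

Our algorithm has four steps. The first two are, up to presentation, the product construction of \citet{ADRV25}.

\paragraph{Step 1.}
Replace $\forall\Phi$ by $\lnot\exists\lnot\Phi$, and $\exists\forall\Phi$ by $\lnot\forall\exists\lnot\Phi$. Now $\Psi=B(\Psi_1,\ldots,\Psi_k)$, where $B$ is a Boolean formula and each $\Psi_i$ is $\forall\exists\Phi_i$ or $\exists\Phi_i$. Build a DFA for each $\Phi_i$. If $\Psi_i=\exists\Phi_i$, give this DFA an extra bit, initially $0$, that becomes $1$ for good when a transition enters a final state; the new final states are those whose bit is $1$. In both cases, an infinite trace satisfies $\Psi_i$ iff the $i$th DFA accepts infinitely many of its prefixes.

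\paragraph{Step 2.}
Let $D=(\Sigma,Q,\iota,\delta)$ be the transition system that runs the $k$ DFAs in parallel, and let $n=|Q|$. A letter in a word \emph{carries the label} $i\in[k]$ if the $i$th DFA is in a final state just after reading it. Its labels thus depend only on the letter and on the state of $D$ in which it is read. For a segment $u$ of a given word, let $\lambda(u)$ be the set of labels carried by the letters of $u$. For an infinite trace $\tau$, let $\Inf(\tau)$ be the set of labels carried infinitely often. Call $S\subseteq[k]$ \emph{rejecting} if $B$ is false when exactly the arguments indexed by $S$ are true. By Step 1,
\begin{equation}\label{eq:violate}
\tau \text{ violates } \Psi \quad\text{iff}\quad \Inf(\tau) \text{ is rejecting.}
\end{equation}

\paragraph{Step 3.}
A \emph{streak} in a word is a sequence $u_0,\ldots,u_n$ of $n+1$ adjacent non-empty segments such that $\lambda(u_0)=\cdots=\lambda(u_n)$ and this set is rejecting.

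We look for streaks with $k+1$ independent \emph{monitors}. For $0\le m\le k$, monitor $m$ cuts the input into blocks: after each letter, it closes the current block if that block has at least $m$ distinct labels. It stores
\begin{itemize}
\item the label set of the open block;
\item the label set $S$ of the last closed block;
\item the number $c$, capped at $n+1$, of closed blocks in a row, ending with the last one, that have label set $S$.
\end{itemize}
Initially both sets are empty and $c=0$. Let $\M_\Psi$ be the DFA that runs $D$ and all the monitors, and whose state is final if some monitor has $c=n+1$ and $S$ rejecting. Its number of states is
\begin{equation}\label{eq:size}
N=n\cdot\bigl(4^k(n+2)\bigr)^{k+1}.
\end{equation}
By construction, every word accepted by $\M_\Psi$ contains a streak. The monitors may overlook some streaks, but they overlook no violation:

\begin{proposition}\label{prop:monitor}
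Every infinite trace $\tau$ that violates $\Psi$ has a prefix accepted by $\M_\Psi$.
\end{proposition}

\begin{proof}
The set $I=\Inf(\tau)$ is rejecting by~\eqref{eq:violate}. Consider monitor $|I|$. It closes every block it opens, because all labels of $I$ keep occurring. From some point on no other label occurs. A block opened after that point is closed with at least $|I|$ labels, all in $I$, so its label set is $I$. After $n+1$ such blocks, $\M_\Psi$ is in a final state.
\end{proof}

\paragraph{Step 4.}
Apply Lemma~\ref{lem:safety} to $\M_\Psi$. In case (A), return the transducer. In case (E), report that $\Psi$ cannot be enforced.

\medskip
In case (A) the transducer enforces $\Psi$, by Proposition~\ref{prop:monitor}. Since accepted words contain streaks, the next proposition justifies the answer in case (E).

\begin{proposition}\label{prop:pump}
Suppose that every word of length $N$ that follows an environment strategy $\pi$ contains a streak. Then no strategy enforces $\Psi$.
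\end{proposition}

\begin{proof}
Call a word \emph{reducible} if it can be written as $zuv$, with $v$ non-empty, so that
\[
\delta(zu)=\delta(zuv),\qquad \lambda(u)=\lambda(v),\qquad \lambda(v)\text{ is rejecting.}
\]
In a streak, two segments $u_j,u_l$ with $j<l$ end in the same state of $D$. Taking $u=u_j$ and $v=u_{j+1}\cdots u_l$ shows that every word containing a streak has a reducible prefix.

Let $\sigma$ be any strategy. The environment plays against $\sigma$ while keeping a word $s$, its \emph{stack}, which starts empty. In each round it answers the agent's move $x$ with $y=\pi(s,x)$ and pushes $x\cup y$ on the right of $s$. If the stack is now reducible, it picks a factorization $zuv$ as above and pops $v$. Let $\tau$ be the resulting outcome of $\sigma$, and let $I=\Inf(\tau)$. By~\eqref{eq:violate} it suffices to show that $I$ is rejecting.

A pop does not change $\delta(s)$, so every letter carries the same labels on the stack as in $\tau$. Also, a pop leaves a prefix of the previous round's stack. So at the end of every round $s$ follows $\pi$ and has no reducible prefix, and therefore $|s|<N$.

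Let $h$ be the least value that $|s|$ has at the end of infinitely many rounds. Choose a round that ends with $|s|=h$, late enough that afterwards $|s|$ never drops below $h$ and only labels of $I$ are played. Let $w$ be the stack at that moment, and call the letters pushed later \emph{new}. From then on $w$ stays at the bottom of the stack, and the stack returns to exactly $w$ infinitely often. Hence every new letter is eventually popped, and no other letter is. Each later pop thus removes a segment $v$ with $\lambda(v)\subseteq I$. As $\lambda(v)$ is rejecting, it remains to find one later pop with $I\subseteq\lambda(v)$.

If $I=\emptyset$, any later pop will do. Otherwise, choose $i\in I$ whose last occurrence in $w$ is leftmost, where a label absent from $w$ counts as lying to the left of all of $w$. Take the first new letter that carries $i$, and the pop, from $zuv$ to $zu$, that removes it. Since $i\in\lambda(v)=\lambda(u)$, some letter of $u$ carries $i$. That letter was pushed before the first new letter carrying $i$, so it belongs to $w$. As $w$ is a prefix of $zu$, the segment $u$ includes all of $w$ from that letter onwards. By the choice of $i$, this part of $w$ carries every label of $I$. Hence $I\subseteq\lambda(u)=\lambda(v)$.
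\end{proof}

The stack appears only in this proof, so its size costs the algorithm nothing. The following example shows why a loop $v$ may be popped only after a segment $u$ with the same labels.

\begin{example}
Suppose that from an unlabeled state the agent can choose between two loops, one with label set $\{1\}$ and one with label set $\{2\}$, and that every set except $\{1,2\}$ is rejecting. Both loops are rejecting, yet the agent wins by alternating between them. An environment that popped every rejecting loop would keep its stack bounded and still lose. Under our rule it pops nothing, since the alternating play has no reducible prefix.
\end{example}

It remains to count states.

\begin{theorem}\label{thm:upper}
Synthesis can be solved in time $2^{2^{O(|\Psi|)}}$ for LTLf+, and in time $2^{O(|\Psi|^2)}$ for PPLTL+.
\end{theorem}

\begin{proof}
The algorithm is correct by Propositions~\ref{prop:monitor} and~\ref{prop:pump}. We have $k\le|\Psi|$, $\sum_i|\Phi_i|=O(|\Psi|)$ and $|\Sigma|=2^{O(|\Psi|)}$. By Theorem~\ref{thm:base}(1), Step 1 fits in the stated time, and $\log n$ is $2^{O(|\Psi|)}$ for LTLf+ and $O(|\Psi|)$ for PPLTL+. By~\eqref{eq:size}, $\log N=O(k(k+\log n))$, which is $2^{O(|\Psi|)}$ and $O(|\Psi|^2)$, respectively. The remaining steps take time polynomial in $N$, $|\Sigma|$ and $|\Psi|$.
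\end{proof}

Together with the known lower bounds, this gives the theorem of \citet{ADRV25}:

\begin{theorem}\label{thm:main}
Synthesis is 2EXPTIME-complete for LTLf+ and EXPTIME-complete for PPLTL+.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} gives membership. The hard problems of Theorem~\ref{thm:base}(2) are the special case $\Psi=\exists\Phi$.
\end{proof}

\begin{remark}
Steps 3 and 4 use nothing about $D$ except~\eqref{eq:violate}. They therefore solve any Emerson-Lei game with $n$ states and $k$ labels, by a safety game with $(2^kn)^{O(k)}$ states. Our aim is a simple proof, and algorithms with better running time and smaller strategies are known \citep{HJP26}.
\end{remark}

\section{Related Work}

\citet{ADRV25} finish their proof in two ways. One cites the Emerson-Lei solver of \citet{HLP24}. The other proves an appearance-record construction correct and then cites a parity-game solver. \citet{HZPWDP25} treat safety and guarantee subformulas more efficiently, but again reduce to Emerson-Lei games. \citet{DHHP26} avoid these games for the obligation fragment only. The shortest earlier route to the full theorem that we know of runs the algorithm of \citet{McN93} and \citet{Zie98} on $D$. Its proof is an induction on sets of labels, with an inner iteration that removes attractors and solves subgames, and it assembles strategies for both players from the recursive calls. The proof above has no recursion and no subgames: it computes one attractor, and the agent's strategy is to stay outside it.

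The closest work in technique is on Muller games. A streak is a high \emph{score} in the sense of \citet{McN00}, who derived a sufficient threshold from finite-memory determinacy. \citet{FZ12} lowered the threshold to $3$ by analyzing Zielonka's algorithm, and \citet{NRZ12} used their result to reduce Muller games to safety games with $(n!)^3$ vertices. These papers score sets of vertices, and on $D$ that bound is one exponential too large. Reductions to safety by counting are also known for parity games \citep{BJW02} and for LTL synthesis \citep{KV05,SF07}, where the bounds on the counters rest on positional or finite-memory determinacy.

Our other ingredients have precedents too. Playing a finite game forever by popping loops is due to \citet{EM79}, and was developed into a general method by \citet{AR17}. Reducible words are a label-based relative of the finite-tree criterion of \citet{HR72}, also used by \citet{PR89}, which is stated in terms of the sets of states on segments of a branch. Singling out the least recently seen label is the idea behind appearance records \citep{GH82}, although we never build such a record. The blocks of a monitor resemble the phases used to analyze paging \citep{BE98}. Our contribution is the resulting proof: one monitor per cardinality keeps the safety game small, and pumping on the environment's side alone justifies the threshold $n+1$ without any prior solution of the infinite game.

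\section{Conclusion}

We proved the optimal bounds for LTLf+ and PPLTL+ synthesis with a product of DFAs, $k+1$ counting monitors, one safety game and the pigeonhole principle. Thus the game-solving step of finite-trace synthesis carries over to infinite traces along with its automata constructions. The base logic enters the algorithm only through negation and the translation into DFAs, so the same proof applies to any finite-trace logic that offers both.

\begin{thebibliography}{99}

\bibitem[Aminof et~al.(2025)]{ADRV25}
Aminof, B.; De Giacomo, G.; Rubin, S.; and Vardi, M.~Y. 2025.
LTLf+ and PPLTL+: Extending LTLf and PPLTL to Infinite Traces.
In \emph{IJCAI}, 8447--8455. First version: arXiv:2411.09366, 2024.

\bibitem[Aminof and Rubin(2017)]{AR17}
Aminof, B.; and Rubin, S. 2017.
First-Cycle Games. \emph{Inf. Comput.}, 254.

\bibitem[Bernet et~al.(2002)]{BJW02}
Bernet, J.; Janin, D.; and Walukiewicz, I. 2002.
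Permissive Strategies: From Parity Games to Safety Games.
\emph{RAIRO Theor. Informatics Appl.}, 36(3).

\bibitem[Borodin and El-Yaniv(1998)]{BE98}
Borodin, A.; and El-Yaniv, R. 1998.
\emph{Online Computation and Competitive Analysis}. Cambridge University Press.

\bibitem[De Giacomo et~al.(2020)]{DDFR20}
De Giacomo, G.; Di Stasio, A.; Fuggitti, F.; and Rubin, S. 2020.
Pure-Past Linear Temporal and Dynamic Logic on Finite Traces. In \emph{IJCAI}.

\bibitem[De Giacomo et~al.(2026)]{DHHP26}
De Giacomo, G.; Hagemeier, C.; Hausmann, D.; and Piterman, N. 2026.
Symbolic Synthesis for LTLf+ Obligations. arXiv:2604.18532.

\bibitem[De Giacomo and Vardi(2013)]{DV13}
De Giacomo, G.; and Vardi, M.~Y. 2013.
Linear Temporal Logic and Linear Dynamic Logic on Finite Traces. In \emph{IJCAI}.

\bibitem[De Giacomo and Vardi(2015)]{DV15}
De Giacomo, G.; and Vardi, M.~Y. 2015.
Synthesis for LTL and LDL on Finite Traces. In \emph{IJCAI}.

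\bibitem[Ehrenfeucht and Mycielski(1979)]{EM79}
Ehrenfeucht, A.; and Mycielski, J. 1979.
Positional Strategies for Mean Payoff Games. \emph{Int. J. Game Theory}, 8: 109--113.

\bibitem[Fearnley and Zimmermann(2012)]{FZ12}
Fearnley, J.; and Zimmermann, M. 2012.
Playing Muller Games in a Hurry. \emph{Int. J. Found. Comput. Sci.}, 23(3). See also arXiv:1006.1410.

\bibitem[Gurevich and Harrington(1982)]{GH82}
Gurevich, Y.; and Harrington, L. 1982.
Trees, Automata, and Games. In \emph{STOC}.

\bibitem[Hausmann et~al.(2026)]{HJP26}
Hausmann, D.; Jurdzi\'nski, M.; and Piterman, N. 2026.
Solving Streett and Emerson-Lei Games with Universal Trees. arXiv:2608.16500.

\bibitem[Hausmann et~al.(2024)]{HLP24}
Hausmann, D.; Lehaut, M.; and Piterman, N. 2024.
Symbolic Solution of Emerson-Lei Games for Reactive Synthesis. In \emph{FoSSaCS}.

\bibitem[Hausmann et~al.(2025)]{HZPWDP25}
Hausmann, D.; Zhu, S.; Parretti, G.; Weinhuber, C.; De Giacomo, G.; and Piterman, N. 2025.
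Emerson-Lei and Manna-Pnueli Games for LTLf+ and PPLTL+ Synthesis. In \emph{KR}. arXiv:2508.14725.

\bibitem[Hossley and Rackoff(1972)]{HR72}
Hossley, R.; and Rackoff, C. 1972.
The Emptiness Problem for Automata on Infinite Trees.
In \emph{Symposium on Switching and Automata Theory}.

\bibitem[Kupferman and Vardi(2005)]{KV05}
Kupferman, O.; and Vardi, M.~Y. 2005.
Safraless Decision Procedures. In \emph{FOCS}.

\bibitem[Manna and Pnueli(1990)]{MP90}
Manna, Z.; and Pnueli, A. 1990.
A Hierarchy of Temporal Properties. In \emph{PODC}.

\bibitem[McNaughton(1993)]{McN93}
McNaughton, R. 1993.
Infinite Games Played on Finite Graphs. \emph{Ann. Pure Appl. Logic}, 65(2).

\bibitem[McNaughton(2000)]{McN00}
McNaughton, R. 2000.
Playing Infinite Games in Finite Time. In \emph{A Half-Century of Automata Theory}. World Scientific.

\bibitem[Neider et~al.(2012)]{NRZ12}
Neider, D.; Rabinovich, R.; and Zimmermann, M. 2012.
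Down the Borel Hierarchy: Solving Muller Games via Safety Games. In \emph{GandALF}. arXiv:1210.2457.

\bibitem[Pnueli and Rosner(1989)]{PR89}
Pnueli, A.; and Rosner, R. 1989.
On the Synthesis of a Reactive Module. In \emph{POPL}.

\bibitem[Schewe and Finkbeiner(2007)]{SF07}
Schewe, S.; and Finkbeiner, B. 2007.
Bounded Synthesis. In \emph{ATVA}.

\bibitem[Zielonka(1998)]{Zie98}
Zielonka, W. 1998.
Infinite Games on Finitely Coloured Graphs with Applications to Automata on Infinite Trees.
\emph{Theor. Comput. Sci.}, 200(1--2).

\end{thebibliography}

\section{Supplement to ``Linear Temporal Logics on Finite Traces''}

Papers differ on who moves first and on whether $\AP$ is fixed. A routine encoding shows that Theorem~\ref{thm:base}(2) is unaffected by either choice.

List the atoms of an LTLf formula $\Phi$ as $p_0,\ldots,p_{r-1}$, starting with those of the player who moves first. Let $X=\{a,\#\}$ and $Y=\{b\}$. Simulate each original round by a group of $r$ rounds. In round $j$ of a group, the owner of $p_j$ announces its value with $a$ or $b$, and the other of these two atoms is ignored. The formula
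\[
\#\land\mathsf{G}\Bigl(\#\rightarrow\bigl(\lnot\Next^r\lnot\#\;\land\bigwedge_{0<j<r}\Next^j\lnot\#\bigr)\Bigr),
\]
where $\mathsf{G}\alpha$ abbreviates $\lnot(\mathsf{true}\Until\lnot\alpha)$, says that the trace consists of whole groups and that $\#$ marks exactly their first positions. Let $\Phi'$ be its conjunction with the following translation of $\Phi$: replace $p_j$ by $\Next^j a$ or $\Next^j b$ according to its owner, $\Next$ by $\Next^r$, and $\alpha\Until\beta$ by $(\#\rightarrow\alpha)\Until(\#\land\beta)$.

The formula $\Phi'$ has polynomial size. By induction on $\Phi$, a correctly marked trace satisfies $\Phi'$ iff the trace it encodes satisfies $\Phi$. The players announce their values in the original order, so strategies transfer in both directions, by marking correctly and setting the ignored atoms to false. Hence the agent can force a prefix satisfying $\Phi'$ iff it can force one satisfying $\Phi$. For PPLTL, use the mirror image: $\#$ marks the last position of each group, $\Yest$ and $\Since$ take the place of $\Next$ and $\Until$, and $p_j$ is read with $\Yest^{\,r-1-j}$.

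\end{document}
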